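\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\OOO}{\mathcal{O}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Res}{Res}
\newcommand{\per}{\mathrm{per}}

\begin{document}

\title{Flat descent for crystals}
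\author{Claude}
\date{Autonomous unpublished manuscript}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification. 14F30, 14F20, 14B05}
\footnotetext{Key words. Crystalline cohomology, flat descent, divided powers}
\endgroup

\maketitle

\begin{abstract}
We prove that a normal variety over a perfect field of characteristic $p$ is smooth if and only if its crystals satisfy descent along all fppf coverings. We also show, by an explicit covering of degree $4$, that crystalline cohomology with constant coefficients and Dieudonn\'e crystals do not satisfy fppf descent for any prime $p$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$ with ring of Witt vectors $W$. For a $k$-scheme $X$ we write $\Crys(X)$ for the category of quasi-coherent crystals on $X/W$.

\begin{Defn}
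\label{De:descent}
A morphism of $k$-schemes $Y\to X$ with \v{C}ech nerve $Y_\bullet$ is \emph{of crystalline descent} if pullback identifies $\Crys(X)$ with the category of quasi-coherent crystals on $Y$ with a descent datum, and if
\[
R\Gamma(X/W,\MMM)\to\Tot R\Gamma(Y_\bullet/W,\MMM)
\]
is an isomorphism for every $\MMM\in\Crys(X)$.
\end{Defn}

\'Etale and syntomic coverings have this property because they can be lifted locally to divided power thickenings. A general flat covering has no such lifts, and to our knowledge it has been open whether it is nevertheless of crystalline descent. The familiar fact that crystals are sheaves on the big fppf crystalline site of \cite{BBM} does not answer this question, since the coverings of that site are flat coverings of the thickenings.

We show that the answer is negative. Outside dimensions $0$ and $1$, flat descent fails at every singular point.

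\begin{Thm}
\label{Th:Int-main}
Let $X$ be a scheme of finite type over $k$ whose local rings at singular closed points have dimension at least $2$, for example a normal variety. The following are equivalent.
\begin{enumerate}
\item\label{It:smooth}
$X$ is smooth over $k$.
\item\label{It:descent}
Every faithfully flat quasi-compact morphism $Y\to X$ is of crystalline descent.
\item\label{It:faithful}
For every faithfully flat morphism $Y\to X$ of finite type, the functor $\Crys(X)\to\Crys(Y)$ is faithful on crystals of finite presentation.
\end{enumerate}
\end{Thm}

See Proposition \ref{Pr:smooth} and Theorem \ref{Th:singular}. The implication \eqref{It:smooth}$\Rightarrow$\eqref{It:descent} is a short consequence of known methods; the main point is \eqref{It:faithful}$\Rightarrow$\eqref{It:smooth}.

The crystals used for this implication are not locally free. But descent also fails for the structure sheaf, and one example works for all primes.

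\begin{Thm}
\label{Th:Int-O}
(Theorem \ref{Th:O})
Let $X=\Spec R$ and $Y=\Spec C$ with
\begin{align*}
R&=k[b,c]/(b^{11},c^{11}),\\
C&=R[x,y,z]/(x^2-b^{10}y,\ y^2-bc,\ z^2,\ xy-cz,\ yz-bx,\ xz).
\end{align*}
Then $C$ is free of rank $4$ over $R$, and for every $n\ge1$ the homomorphism
\[
H^0(X/W_n,\OOO)\to H^0(Y/W_n,\OOO)
\]
is not injective. If $Z=\Spec k[v,w]/(v,w)^2$, then
\[
H^0(X\times Z/W,\OOO)\to H^0(Y\times Z/W,\OOO)
\]
is not injective either.
\end{Thm}

\begin{Cor}
\label{Co:Int-stack}
(Corollary \ref{Co:stack})
On the category of finite $k$-schemes, crystalline cohomology over $W$ or $W_n$ does not satisfy fppf descent. Finite locally free crystals, $F$-crystals, and Dieudonn\'e crystals do not form fppf stacks.
\end{Cor}

\begin{Remark}
The degree $4$ in Theorem \ref{Th:Int-O} is minimal; see Remark \ref{Rk:cubic}. For odd $p$ this degree is invertible. Hence there is no trace map for finite locally free morphisms in crystalline cohomology whose composition with pullback is multiplication by the degree.
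\end{Remark}

\begin{Remark}
Two questions are not decided here. We do not classify the singular schemes of dimension at most $1$ over which flat descent holds; it fails for some of them by Theorem \ref{Th:Int-O} and Remark \ref{Rk:node}. Moreover, the sections that we construct are annihilated by $p$, so they say nothing about descent after inverting $p$.
\end{Remark}

\subsection*{Outline of the proof}

An equation $ab=ce$ in a ring defines an algebra of rank $4$. Consider a divided power thickening of this algebra in characteristic $p$, and lifts of $a,b,c,e$. Two syzygies of the algebra show that for large $n$ the element $\gamma_n(ab-ce)$ is a sum of two terms. The first vanishes to high order along $a=b=0$ once $c$ is inverted, and the second vanishes to high order along $c=e=0$ once $b$ is inverted (Proposition \ref{Pr:key}). Theorem \ref{Th:Int-O} follows by a direct computation.

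Now let $f$ be an equation of a scheme $X$ in a smooth ambient scheme. By extracting $p$-th roots and solving a cubic equation we obtain a flat covering of $X$ such that $f=ab-ce$ holds in \emph{every} divided power thickening of the covering in characteristic $p$. The above decomposition then kills $\eta\otimes\gamma_n(f)$, where $\eta$ is an element of a torsion module which is divisible along two different curves in $X$. At a singular point one can choose $f$ of order at least two. This allows us to modify $\eta\otimes\gamma_n(f)$ to a non-zero horizontal section, that is, to a section of a crystal on $X$.

\subsection*{Previously known results on descent}

\begin{enumerate}
\item
The presheaves $X\mapsto H^0(X/W_n,\OOO)$ are sheaves for the syntomic topology, and they compute crystalline cohomology, by Fontaine and Messing \cite{FM}. By Theorem \ref{Th:Int-O} they are not separated for the fppf topology.
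\item
Quasi-coherent crystals and Dieudonn\'e crystals form stacks for the topology generated by Zariski coverings and infinite extractions of $p$-th roots, by Lau \cite[\S7.1]{Lau}. Proposition \ref{Pr:liftable} below is the general form of the argument used there and in \cite{FM}.
\item
Crystals on a smooth scheme can be described by descent from the Witt vectors of its perfection; see Drinfeld \cite{Drinfeld}. The same idea gives Proposition \ref{Pr:smooth}.
\item
The exterior powers of the cotangent complex satisfy descent for all faithfully flat ring homomorphisms by a theorem of Bhatt; see \cite[Th.~3.1]{BMS}. These are the graded pieces of derived de Rham cohomology. Derived and classical crystalline cohomology agree for local complete intersections, such as the scheme $X$ of Theorem \ref{Th:Int-O}, but $Y$ is not of this type.
\item
Convergent isocrystals satisfy descent for flat and for proper coverings by Ogus \cite[\S4]{Ogus}. They do not depend on the nilpotent structure of a scheme.
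\item
Berthelot and Ogus \cite[Appendix]{BO83} found $p$-torsion in $H^0(Z/W,\OOO)$ for the scheme $Z$ of Theorem \ref{Th:Int-O}. We use their element to pass from $W_n$ to $W$.
\end{enumerate}

\bigskip
\noindent
Section \ref{Se:crystals} fixes notation and contains the positive results. The quartic algebra is studied in section \ref{Se:quartic}, and Theorem \ref{Th:Int-O} is proved in section \ref{Se:O}. In section \ref{Se:sections} we attach a crystal with a section to a singular point. In section \ref{Se:singular} this section is killed by a flat covering, which completes the proof of Theorem \ref{Th:Int-main}.

\section{Crystals and liftable coverings}
\label{Se:crystals}

For a $k$-scheme $X$ let $\PD(X)$ be the category of affine thickenings in the big crystalline site of $X/W$, taken in a fixed universe. An object is a $W$-algebra $A$ in which $p$ is nilpotent, with an ideal $I$ containing $p$, divided powers $\gamma$ on $I$ compatible with those on $pW$, and a $k$-morphism $\Spec A/I\to X$. We denote it by $(A,I)$ or by $A$. If $A\to A'$ is flat, then $\gamma$ extends uniquely to $IA'$ by \cite[Cor.~3.22]{BO78}. The finite, jointly faithfully flat families of such extensions define the flat topology on the opposite of $\PD(X)$.

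A quasi-coherent crystal $\MMM$ is a system of $A$-modules $\MMM(A)$ for $A\in\PD(X)$ which is compatible with all base changes. It is of finite presentation if all $\MMM(A)$ are. By flat descent of modules, $\MMM$ is a sheaf without higher cohomology on any object, for the flat topology as well as for the Zariski topology. So both topologies give the same complex $R\Gamma(X/W,\MMM)$.

\subsection*{Crystals attached to modules}

Let $(A,I)\in\PD(X)$ with $pA=0$. Then $g^p=p!\,\gamma_p(g)=0$ for $g\in I$, so the $p$-th power map of $A$ induces a ring homomorphism
\[
\phi_A:A/I\to A.
\]
For $X=\Spec R$ and any $A\in\PD(X)$ we obtain $\phi:R\to A/I\to A/pA$. Thus an $R$-module $N$ defines a quasi-coherent crystal $\phi^*N$ by
\[
(\phi^*N)(A)=N\otimes_{R,\phi}A/pA,
\]
which is of finite presentation if $N$ is. The construction extends to quasi-coherent sheaves on any $k$-scheme, and $\phi^*\OOO_X=\OOO/p$. A section of $\phi^*N$ is zero if and only if its value is zero on all $A$ with $pA=0$.

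Assume that $R=Q/J$, where $Q$ is a smooth $k$-algebra and $\Omega_{Q/k}$ has a basis $d\xi_1,\dots,d\xi_m$. Let $T$ be the PD envelope of $J\subseteq Q$. The dual derivations $\partial_1,\dots,\partial_m$ extend to commuting derivations of $T$ with $\partial_i\gamma_n(g)=\gamma_{n-1}(g)\partial_ig$ for $g\in J$. They annihilate $\phi(R)$. The description of crystals by connections \cite[Th.~6.6 and Th.~7.1]{BO78} gives
\begin{equation}
\label{Eq:sections}
H^0(X/W,\phi^*N)=\{s\in N\otimes_{R,\phi}T\mid(1\otimes\partial_i)s=0\text{ for all }i\}.
\end{equation}
The value of $s$ on $(A,I)$ with $pA=0$ is its image under the PD homomorphism $T\to A$ induced by any $k$-algebra homomorphism $Q\to A$ that lifts $R\to A/I$.

\subsection*{Liftable coverings}

\begin{Defn}
A morphism of $k$-schemes $Y\to X$ is \emph{liftable} if for every $(A,I)\in\PD(X)$ there is a faithfully flat homomorphism $A\to A'$ such that $\Spec A'/IA'\to X$ factors through $Y$.
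\end{Defn}

\begin{Prop}
\label{Pr:liftable}
A liftable morphism is of crystalline descent.
\end{Prop}

\begin{proof}
For $A\in\PD(X)$ let $h_Y(A)$ be the set of $X$-morphisms $\Spec A/I\to Y$. This is a sheaf for the flat topology, and the localization of the site at $h_Y$ is the corresponding site of $Y$. The simplicial sheaf $h_{Y_\bullet}$ is the \v{C}ech nerve of the map from $h_Y$ to the final sheaf, and liftability means that this map is an epimorphism. Since $A\mapsto(A\text{-modules})$ is a stack for the flat topology, descent of crystals is effective. Cohomological descent holds for the \v{C}ech nerve of any epimorphism in a topos.
\end{proof}

\begin{Prop}
\label{Pr:smooth}
If $X$ is smooth over $k$, every faithfully flat quasi-compact morphism $Y\to X$ is liftable, and hence of crystalline descent.
\end{Prop}

\begin{proof}
Let $(A,I)\in\PD(X)$ with $p^nA=0$. After passing to a finite Zariski covering of $\Spec A$ we can assume that $X=\Spec R$. We can replace $Y$ by a finite disjoint union of affine open sets which cover it, so $Y=\Spec C$.

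Let $R^{\per}$ and $C^{\per}$ be the direct limits under Frobenius. The homomorphism $R\to R^{\per}$ is faithfully flat since $R$ is smooth, and $R^{\per}\to C^{\per}$ is faithfully flat as a direct limit of copies of $R\to C$. Choose a smooth $W_n$-algebra $R_n$ that lifts $R$. By smoothness there are $W_n$-algebra homomorphisms
\[
R_n\to W_n(C^{\per}),\qquad R_n\to A
\]
which lift $R\to C^{\per}$ and $R\to A/I$. For the second one we use that $I$ is a nil ideal \cite[Tag 07K4]{Stacks}. The first one is faithfully flat because both rings are flat over $W_n$ and its reduction modulo $p$ is faithfully flat. Hence $A'=A\otimes_{R_n}W_n(C^{\per})$ is faithfully flat over $A$, and $A'/IA'=A/I\otimes_RC^{\per}$ is a $C$-algebra.
\end{proof}

\begin{Remark}
\label{Rk:cubic}
For $d\le3$ the scheme of commutative algebra structures on a free module of rank $d$ is smooth over $\ZZ$; see \cite{Poonen}. So algebras of rank at most $3$ lift Zariski locally along nil ideals. Thus a surjective finite locally free morphism of degree at most $3$ is liftable over any base.
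\end{Remark}

\section{A quartic algebra}
\label{Se:quartic}

Let $B$ be a ring with elements $a,b,c,e$ such that $ab=ce$. Let $C(a,b,c,e)$ be the free $B$-module with basis $1,x,y,z$, equipped with the commutative multiplication
\begin{equation}
\label{Eq:table}
x^2=ay,\quad y^2=bc,\quad z^2=ey,\quad xy=cz,\quad yz=bx,\quad xz=ab.
\end{equation}
This is the usual form of a ramified $\mu_4$-covering; cf.\ \cite{Tonini}.

\begin{Lemma}
\label{Le:assoc}
The multiplication \eqref{Eq:table} is associative. Hence $C(a,b,c,e)$ is the quotient of $B[x,y,z]$ by these relations, and it is free of rank $4$.
\end{Lemma}

\begin{proof}
We have to compare the different ways of evaluating the cubic monomials. For $x^2y$, $x^2z$, $xy^2$, $y^2z$ both ways give $abc$, $abx$, $bcx$, $bcz$, respectively. For $xz^2$, $yz^2$, $xyz$ the results are $z$, $b$, $y$, respectively, multiplied by either $ab$ or $ce$.
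\end{proof}

The following proposition is the source of all counterexamples in this article.

\begin{Prop}
\label{Pr:key}
Let $(A,I,\gamma)$ be a PD ring with $pA=0$, and let $a,b,c,e\in A$ with $ab-ce\in I$. Assume that the equations \eqref{Eq:table} have a solution in $A/I$. Then for all $j\ge1$ and $n\ge10pj$ one can write
\[
\gamma_n(ab-ce)=g_1+g_2
\]
with
\[
c^ng_1\in(a^{pj},b^{pj}),\qquad b^ng_2\in(c^{pj},e^{pj}).
\]
\end{Prop}

\begin{proof}
Lift the solution to $x,y,z\in A$, and put $g=xz-ab$ and $h=xz-ce$. These elements lie in $I$, and $h-g=ab-ce$. In $A$ we have the identities
\begin{align*}
cg&=y\,(x^2-ay)-x\,(xy-cz)+a\,(y^2-bc),\\
bh&=y\,(z^2-ey)-z\,(yz-bx)+e\,(y^2-bc),
\end{align*}
in which all expressions in parentheses lie in $I$. By the axioms of divided powers it follows that for all $i\ge0$,
\[
c^i\gamma_i(g)=\gamma_i(cg)\in(a,x,y)^i,\qquad b^i\gamma_i(h)=\gamma_i(bh)\in(e,y,z)^i.
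\]
The $p$-th power of an element of $I$ is zero, so
\[
x^{2p}=a^py^p,\qquad y^{2p}=b^pc^p,\qquad z^{2p}=e^py^p.
\]
For $i\ge5pj$ we therefore get
\begin{align*}
c^i\gamma_i(g)&\in(a^{pj},x^{2pj},y^{2pj})\subseteq(a^{pj},b^{pj}),\\
b^i\gamma_i(h)&\in(e^{pj},y^{2pj},z^{2pj})\subseteq(c^{pj},e^{pj}).
\end{align*}
Now consider the expansion
\[
\gamma_n(h-g)=\sum_{i=0}^n(-1)^i\gamma_i(g)\gamma_{n-i}(h).
\]
Let $g_1$ be the sum of the terms with $i\ge5pj$, and let $g_2$ be the sum of the remaining terms, for which $n-i\ge5pj$. These elements have the required properties.
\end{proof}

\section{The structure sheaf}
\label{Se:O}

In this section $X=\Spec R$, $Y=\Spec C$, and $Z$ are as in Theorem \ref{Th:Int-O}. Thus $C=C(b^{10},b,c,0)$ over $R=k[b,c]/(b^{11},c^{11})$, which is free of rank $4$ by Lemma \ref{Le:assoc}. Let
\[
T_n=W_n[b,c]\otimes_{W_n[s,t]}W_n\langle s,t\rangle,\qquad s=b^{11},\quad t=c^{11}.
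\]
This is the PD envelope of $R$ in $W_n[b,c]$ because PD envelopes commute with flat base change \cite[Prop.~3.21]{BO78}. It is a free $W_n$-module with basis
\begin{equation}
\label{Eq:basis}
b^ic^{i'}\gamma_l(s)\gamma_{l'}(t),\qquad 0\le i,i'\le10,\quad l,l'\ge0.
\end{equation}

\begin{Lemma}
\label{Le:theta}
The element
\[
\theta=(bc)^{10p}\,\gamma_{10p}(b^{11})\in T_1
\]
is a non-zero section of $\OOO/p$ over $X$ whose pullback to $Y$ is zero.
\end{Lemma}

\begin{proof}
For $0\le l<p$ and $r\ge0$, the element $s^l\gamma_{rp}(s)$ is a unit times $\gamma_{rp+l}(s)$, and similarly for $t$. Write $10p=11l+i$ with $0\le i\le10$. Then $l<p$, so $\theta$ is a unit times the basis element $(bc)^i\gamma_{10p+l}(s)\gamma_l(t)$. Hence $\theta\ne0$.

We have $\partial_c\theta=0$ and
\[
\partial_b\theta=11\,b^{10}(bc)^{10p}\gamma_{10p-1}(s).
\]
Since $\gamma_{10p-1}(s)$ is a multiple of $s^{p-1}$, this is a multiple of $b^{21p-1}$, which is zero because $b^{11p}=s^p=0$. So $\theta$ is a section by \eqref{Eq:sections}.

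Let $(A,I)\in\PD(Y)$ with $pA=0$, and choose lifts of $b$ and $c$ to $A$, denoted by the same letters. Proposition \ref{Pr:key} with $a=b^{10}$, $e=0$, $j=1$ gives $\gamma_{10p}(b^{11})=g_1+g_2$ with $c^{10p}g_1\in b^pA$ and $b^{10p}g_2\in c^pA$. Thus the value of $\theta$ on $A$ lies in the ideal $(b^{11p},c^{11p})$, which is zero since $b^{11},c^{11}\in I$.
\end{proof}

The next lemma is due to Berthelot and Ogus \cite[Appendix]{BO83}. We include the verification because we need the non-vanishing in characteristic $p$.

\begin{Lemma}
\label{Le:tau}
There is an element $\tau\in H^0(Z/W,\OOO)$ with $p\tau=0$ which has a non-zero value on some $A_Z\in\PD(Z)$ with $pA_Z=0$.
\end{Lemma}

\begin{proof}
In the PD envelope of $Z$ in $W[v,w]$ let
\[
\tau=\gamma_p(v^2)\gamma_p(w^2)-\gamma_p(vw)^2.
\]
Both terms become $\gamma_p(v^2w^2)$ after multiplication by $p!$, so $p\tau=0$. Moreover,
\[
\partial_v\tau=\frac{2v^{p-1}}{(p-1)!}\bigl(v^p\gamma_p(w^2)-w^p\gamma_p(vw)\bigr)=0
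\]
because both terms in the parentheses equal $\gamma_p(vw^2)$. By symmetry $\partial_w\tau=0$, so $\tau$ defines a section.

Let $G=k\langle U_0,U_1,U_2\rangle$ be the PD polynomial algebra with augmentation ideal $G_+$. The ideal $K=(U_0,U_1,U_2)G_+$ is stable under the divided powers. We make $A_Z=G/K\oplus kv\oplus kw$ into a ring by
\[
v^2=U_0,\qquad vw=U_1,\qquad w^2=U_2,\qquad vG_+=wG_+=0.
\]
With the PD ideal $G_+/K$ this is a thickening of $Z$. The value of $\tau$ is $\gamma_p(U_0)\gamma_p(U_2)-\gamma_p(U_1)^2$. It is non-zero because $(U_0,U_1,U_2)G$ is spanned by the PD monomials in which some exponent is prime to $p$.
\end{proof}

\begin{Thm}
\label{Th:O}
For every $n\ge1$ the kernel of $H^0(X/W_n,\OOO)\to H^0(Y/W_n,\OOO)$ is non-zero. The kernel of
\[
H^0(X\times Z/W,\OOO)\to H^0(Y\times Z/W,\OOO)
\]
contains a non-zero element annihilated by $p$.
\end{Thm}

\begin{proof}
Multiplication by $p^{n-1}$ is a homomorphism of crystals $\OOO/p\to\OOO/p^n$. The image of $\theta$ is an element of $H^0(X/W_n,\OOO)$ which vanishes over $Y$ by Lemma \ref{Le:theta}. Its value on $T_n$ is non-zero since $T_n$ is free over $W_n$.

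Over $X\times Z$, multiplication by $\tau$ is a homomorphism of crystals $\OOO/p\to\OOO$. The image $\theta\tau$ of $\theta$ is annihilated by $p$ and vanishes over $Y\times Z$. Its value on the PD thickening $T_1\otimes_kA_Z$ of $X\times Z$ is $\theta\otimes\tau\ne0$.
\end{proof}

Recall that a Dieudonn\'e crystal is a finite locally free crystal $\MMM$ with linear maps $F:\MMM^{(p)}\to\MMM$ and $V:\MMM\to\MMM^{(p)}$ such that $FV=p$ and $VF=p$, where $\MMM^{(p)}$ is the pullback under Frobenius.

\begin{Cor}
\label{Co:stack}
Crystalline cohomology over $W$ or $W_n$ does not satisfy fppf descent. There is a Dieudonn\'e crystal over $X\times Z$ with a non-zero endomorphism that vanishes over $Y\times Z$. In particular, finite locally free crystals, $F$-crystals, and Dieudonn\'e crystals do not form fppf stacks.
\end{Cor}

\begin{proof}
Cohomological descent along a covering implies injectivity on $H^0$, so the first assertion follows from Theorem \ref{Th:O}. Over $X\times Z$ let $\MMM=\OOO^2$ and
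\[
F=V=\begin{pmatrix}0&p\\1&0\end{pmatrix},\qquad
u=\begin{pmatrix}0&0\\\theta\tau&0\end{pmatrix}.
\]
Since $\theta\tau$ and its Frobenius pullback are annihilated by $p$, the four products $uF$, $Fu^{(p)}$, $Vu$, $u^{(p)}V$ are zero. So $u$ is an endomorphism as required, and $1+u$ is a non-trivial automorphism which is trivial over $Y\times Z$.
\end{proof}

\section{Horizontal sections at a singular point}
\label{Se:sections}

Let $X$ be a scheme of finite type over $k$, and let $P\in X$ be a closed point such that $\OOO_{X,P}$ is not regular and has dimension at least $2$. We fix an affine open neighbourhood $U=\Spec R$ of $P$ and a presentation $R=Q/J$ with the following properties, where $\Fm\subset R$ and $\Fn\subset Q$ are the maximal ideals of $P$.
\begin{itemize}
\item $Q$ is a smooth $k$-algebra and an integral domain.
\item $\Omega_{Q/k}$ has a basis $d\xi_1,\dots,d\xi_m$ with $\xi_i\in\Fn$.
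\item $0\ne J\subseteq\Fn^2$.
\end{itemize}
To obtain it, embed a neighbourhood of $P$ into a smooth scheme of minimal dimension. An element of $J\setminus\Fn^2$ would cut out a smaller ambient scheme which is smooth at $P$, so $J\subseteq\Fn^2$. Take for $\xi_i$ a regular system of parameters at $P$, and shrink. Finally, $J\ne0$ because $P$ is singular.

Let $M=J/J^2$, let $T$ be the PD envelope of $J\subseteq Q$, and let $\bar k$ be an algebraic closure of $k$.

\subsection*{Two arcs}

\begin{Lemma}
\label{Le:arcs}
There are $k$-algebra homomorphisms $\rho_1,\rho_2:R\to\bar k[[t]]$, maps $\psi_1,\psi_2:M\to\bar k[[t]]$, and elements $b_0,c_0\in\Fm$ with the following properties.
\begin{enumerate}
\item
The reductions of $\rho_1$ and $\rho_2$ modulo $t$ are equal and have kernel $\Fm$.
\item
Each $\psi_i$ is $R$-linear with respect to $\rho_i$, and the reductions of $\psi_1$ and $\psi_2$ modulo $t$ are equal and non-zero.
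\item
We have $\rho_1(b_0)=0=\rho_2(c_0)$, while $\rho_1(c_0)$ and $\rho_2(b_0)$ are non-zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Spec R_0$ be a reduced irreducible component of $U$ through $P$ of dimension at least $2$, with function field $L$. Since $J$ is a non-zero ideal of the noetherian domain $Q$, we have $M\otimes_RL=J\otimes_QL\ne0$ by Nakayama's lemma. So there is an $R$-linear map $M\to R_0$ whose image is a non-zero ideal $\mathfrak a$.

Choose a closed point $P'$ over $P$ in the blow-up of $\mathfrak a$, and an affine neighbourhood $\Spec S$ of $P'$ on which $\mathfrak aS=gS$ is principal. Division by $g$ gives an $R$-linear map $\psi:M\to S$ whose image generates the unit ideal. Moreover, $\Spec S[1/g]\to\Spec R_0$ is an open immersion.

The local ring of $S$ at $P'$ is a domain of dimension at least $2$. For any non-zero element $h$ of its maximal ideal there is an integral curve through $P'$ on which $h$ does not vanish identically: extend $h$ to a system of parameters, and take a component of the zero locus of the other parameters. Applying this twice, we find distinct integral curves $V(\Fq_1)$ and $V(\Fq_2)$ through $P'$ which are not contained in $V(g)$. The inverse images $\Fp_1,\Fp_2\subset\Fm$ of $\Fq_1,\Fq_2$ in $R$ are distinct, and $\dim R/\Fp_i=1$. So neither contains the other, and we can choose $b_0\in\Fp_1\setminus\Fp_2$ and $c_0\in\Fp_2\setminus\Fp_1$.

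Fix a $k$-algebra homomorphism $S\to\bar k$ supported at $P'$. A branch of the curve $V(\Fq_i)_{\bar k}$ at this point gives a lift $\tilde\rho_i:S\to\bar k[[t]]$ with kernel $\Fq_i$. Let $\rho_i$ be the composition of $R\to S$ with $\tilde\rho_i$, and let $\psi_i=\tilde\rho_i\circ\psi$.
\end{proof}

We fix these data, lifts of $b_0$ and $c_0$ to $Q$, and an element $f\in J$ such that $\psi_1(f)$ and $\psi_2(f)$ are units.

For $i=1,2$ let $N_i=\bar k((t))/\bar k[[t]]$, viewed as an $R$-module on which $r$ acts by $\rho_i(r)^p$. The submodules $\bar k\,t^{-1}$ of $N_1$ and $N_2$ carry the same $R$-module structure. Let
\[
N_\infty=N_1\oplus_{\bar k\,t^{-1}}N_2
\]
be the pushout, and let $\eta\in N_\infty$ be the image of $t^{-1}$. Then $N_1$ and $N_2$ are submodules of $N_\infty$ which contain $\eta$. We have $\Fm\eta=0$, every element of $N_\infty$ is annihilated by a power of $\Fm$, and
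\begin{equation}
\label{Eq:Ni}
b_0N_1=0,\qquad c_0N_1=N_1,\qquad c_0N_2=0,\qquad b_0N_2=N_2.
\end{equation}

\subsection*{Construction of the section}

Fix a power $q=p^d$ with $q\ge30p+m(p-1)$. We use the operators
\[
\Pi_i=\sum_{l=0}^{p-1}\frac{(-\xi_i)^l}{l!}\,\partial_i^l
\]
on $T$, which occur in the proof of Cartier descent in \cite[Th.~5.1]{Katz}, and define
\[
\sigma=\Pi_1\cdots\Pi_m\bigl(\gamma_q(f)\bigr)\in T.
\]
A derivative of order $l\ge1$ of $\gamma_q(f)$ is a $Q$-linear combination of the elements $\gamma_{q-1}(f),\dots,\gamma_{q-l}(f)$. Since $\xi_i\in\Fn$, it follows that
\begin{equation}
\label{Eq:sigma}
\sigma=\gamma_q(f)+\sum_{n=30p}^{q-1}u_n\gamma_n(f)\qquad\text{with }u_n\in\Fn.
\end{equation}

\begin{Lemma}
\label{Le:horizontal}
We have $\partial_i\sigma\in\phi(\Fm)T$ for all $i$. Hence for every submodule $N\subseteq N_\infty$ that contains $\eta$, the element $\eta\otimes\sigma$ is a section of $\phi^*N$ over $U$.
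\end{Lemma}

\begin{proof}
The sum defining $\partial_i\Pi_i$ telescopes:
\[
\partial_i\Pi_i=\frac{(-\xi_i)^{p-1}}{(p-1)!}\,\partial_i^p.
\]
For $j\ne i$ the operator $\Pi_j$ commutes with $\partial_i$, with $\xi_i$, and with multiplication by elements of $\phi(R)$. So it suffices to show that $\partial_i^p\gamma_q(f)\in\phi(\Fm)T$.

The chain rule gives
\[
\partial_i^p\gamma_q(f)=\sum_{\mathcal P}\gamma_{q-|\mathcal P|}(f)\prod_{E\in\mathcal P}\partial_i^{|E|}f,
\]
where $\mathcal P$ runs through the partitions of the set $\ZZ/p$. Translation permutes the partitions and preserves the summands. The only fixed partitions are those with one block and with $p$ blocks. Since $pT=0$ and $\partial_i^p=0$ on $Q$, we get
\[
\partial_i^p\gamma_q(f)=(\partial_if)^p\,\gamma_{q-p}(f).
\]
Here $\partial_if\in\Fn$ because $f\in\Fn^2$. This proves the first assertion. The second one follows from \eqref{Eq:sections} since $\Fm\eta=0$.
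\end{proof}

The ring $T$ is hard to describe when $R$ is not a complete intersection. To see that the section is non-zero we evaluate it on a thickening with square zero.

\begin{Lemma}
\label{Le:nonzero}
The element $\eta\otimes\sigma\in N_\infty\otimes_{R,\phi}T$ is non-zero.
\end{Lemma}

\begin{proof}
For $l\ge0$ let $M_l$ be the scalar extension of $M$ along the $l$-th power of the Frobenius of $R$. Consider the trivial square zero extension $A_0$ of $Q/J^2$ and its ideal $I_0$ given by
\[
A_0=Q/J^2\oplus\bigoplus_{l\ge1}M_l,\qquad I_0=\bigoplus_{l\ge0}M_l.
\]
Then $I_0^2=0$ and $A_0/I_0=R$. The maps $M_l\to M_{l+1}$ with $r\otimes g\mapsto r^p\otimes g$ define an additive map $\delta:I_0\to I_0$ such that $\delta(ag)=a^p\delta(g)$ for $a\in A_0$. By \cite[Tag 07GS]{Stacks} there are unique divided powers on $I_0$ with $\gamma_p=\delta$. So $Q\to A_0$ extends to a PD homomorphism $T\to A_0$. Since $\gamma_q$ is a unit multiple of the $d$-th iterate of $\gamma_p$, the image of $\gamma_q(f)$ is $\varepsilon\otimes f\in M_d$ for some $\varepsilon\in\FF_p^\times$.

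For $i=1,2$ let $\lambda_i$ be the composition
\[
T\to A_0\to M_d\to\bar k[[t]],
\]
where the second map is the projection and the third is $r\otimes g\mapsto\rho_i(r)\psi_i(g)^q$. Then $\lambda_i$ is $Q$-linear with respect to $\rho_i$. In particular, $\lambda_i(\phi(r)h)=\rho_i(r)^p\lambda_i(h)$ for $r\in R$ and $h\in T$. So we have additive maps
\[
N_i\otimes_{R,\phi}T\to\bar k,\qquad\nu\otimes h\mapsto\Res(\lambda_i(h)\nu),
\]
where $\Res$ is the coefficient of $t^{-1}$. By Lemma \ref{Le:arcs} we have $\lambda_1\equiv\lambda_2$ modulo $t$. Hence the two maps agree on $\bar k\,t^{-1}\otimes_{R,\phi}T$, and they define a map on $N_\infty\otimes_{R,\phi}T$. By \eqref{Eq:sigma} it sends $\eta\otimes\sigma$ to the constant term of $\varepsilon\psi_1(f)^q$, which is non-zero.
\end{proof}

\section{Failure of descent at a singular point}
\label{Se:singular}

We keep the notation of section \ref{Se:sections}.

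\subsection*{The covering}

In the polynomial ring $Q[w]$ let
\begin{equation}
\label{Eq:abce}
a=c_0w,\qquad b=b_0+w,\qquad c=c_0-w,\qquad e=w^2.
\end{equation}
Then $ab-ce=w^3+b_0c_0w$. Thus $ab=ce$ holds in the ring
\[
R'=R[w]/(w^3+b_0c_0w),
\]
which is free over $R$ with basis $1,w,w^2$.

Since $Q$ is smooth, the ring $Q^{1/p}$ is locally free of rank $p^m$ over $Q$. Let
\begin{equation}
\label{Eq:B}
B=(R\otimes_QQ^{1/p})[\omega]\big/\bigl(\omega^3+(b_0c_0)^{1/p}\omega-f^{1/p}\bigr).
\end{equation}
The $p$-th power of the defining relation shows that $w\mapsto\omega^p$ is a homomorphism of $R$-algebras $R'\to B$. We form the quartic algebra $C=C(a,b,c,e)$ over $B$ and put $Y=\Spec C$. The morphism $Y\to U$ is finite locally free of degree $12p^m$.

The purpose of the $p$-th roots in \eqref{Eq:B} is to turn the congruence $ab-ce\equiv f$ into an equality in all thickenings.

\begin{Lemma}
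\label{Le:lift}
Let $(A,I)\in\PD(Y)$ with $pA=0$. The homomorphism $Q[w]\to R'\to A/I$ lifts to a homomorphism of $k$-algebras $\ell:Q[w]\to A$ such that
\[
\ell(ab-ce)=\ell(f).
\]
\end{Lemma}

\begin{proof}
Let $\Phi:B\to A$ be the composition of $B\to A/I$ with $\phi_A$. Define $\ell(g)=\Phi(g^{1/p})$ for $g\in Q$, and $\ell(w)=\Phi(\omega)$. This is a lift because $\phi_A$ reduces to the Frobenius of $A/I$, and it is $k$-linear because $k$ is perfect. Applying $\Phi$ to the relation in \eqref{Eq:B} gives $\ell(w^3+b_0c_0w)=\ell(f)$.
\end{proof}

\subsection*{The crystal}

\begin{Lemma}
\label{Le:N}
There is an $R$-submodule $N\subseteq N_\infty$ of finite length containing $\eta$, together with elements $\nu_1,\nu_2\in N\otimes_RR'$, such that
\[
\eta\otimes1=c^q\nu_1=b^q\nu_2,\qquad a^3\nu_1=b^3\nu_1=0,\qquad c^3\nu_2=e^3\nu_2=0.
\]
\end{Lemma}

\begin{proof}
By \eqref{Eq:Ni} the element $b_0c_0$ annihilates $N_i$, so $w^3$ annihilates $N_i\otimes_RR'$. It follows from \eqref{Eq:abce} that $a^3$ and $b^3$ annihilate $N_1\otimes_RR'$. Multiplication by $c$ is surjective on this module because $c$ divides $c_0^3-w^3$, which acts as $c_0^3$. This gives an element $\nu_1\in N_1\otimes_RR'$ with the required properties. In the same way, $c^3$ and $e^3$ annihilate $N_2\otimes_RR'$, and $b$ acts surjectively on it, which gives $\nu_2$.

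Let $N$ be generated by $\eta$ and by the coordinates of $\nu_1$ and $\nu_2$ with respect to the basis $1,w,w^2$. This module is finitely generated and annihilated by a power of $\Fm$. The relations hold in $N\otimes_RR'$ since this is a submodule of $N_\infty\otimes_RR'$.
\end{proof}

\begin{Thm}
\label{Th:singular}
Let $X$ be a scheme of finite type over $k$, and let $P\in X$ be a singular closed point with $\dim\OOO_{X,P}\ge2$. There exist an affine open neighbourhood $U$ of $P$, a surjective finite locally free morphism $Y\to U$, and a coherent sheaf $N$ supported at $P$ such that
\[
H^0(U/W,\phi^*N)\to H^0(Y/W,\phi^*N)
\]
is not injective.
\end{Thm}

\begin{proof}
We take $U$, $Y$, and $N$ as above. By Lemmas \ref{Le:horizontal} and \ref{Le:nonzero} the element $s=\eta\otimes\sigma$ is a non-zero section of $\phi^*N$ over $U$. We claim that its value on every $(A,I)\in\PD(Y)$ with $pA=0$ is zero.

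We view $A$ as a $Q[w]$-algebra by the homomorphism $\ell$ of Lemma \ref{Le:lift}. The value of $s$ can be computed using the restriction of $\ell$ to $Q$. By \eqref{Eq:sigma} it suffices to show that $\eta\otimes\gamma_n(f)$ is zero in
\[
N\otimes_{R,\phi}A=(N\otimes_RR')\otimes_{R',\phi}A
\]
for $30p\le n\le q$.

In $A$ we have $f=ab-ce$. The equations \eqref{Eq:table} have a solution in $A/I$ because this ring is a $C$-algebra. Hence Proposition \ref{Pr:key} with $j=3$ gives $\gamma_n(f)=g_1+g_2$ with
\[
c^{pq}g_1\in(a^{3p},b^{3p}),\qquad b^{pq}g_2\in(c^{3p},e^{3p}),
\]
using that $pq\ge n$. The map $\phi:R'\to A$ sends $a,b,c,e$ to $a^p,b^p,c^p,e^p$. By Lemma \ref{Le:N} we get
\[
\eta\otimes g_1=c^q\nu_1\otimes g_1=\nu_1\otimes c^{pq}g_1\ \in\ a^3\nu_1\otimes A+b^3\nu_1\otimes A=0
\]
and
\[
\eta\otimes g_2=b^q\nu_2\otimes g_2=\nu_2\otimes b^{pq}g_2\ \in\ c^3\nu_2\otimes A+e^3\nu_2\otimes A=0.\qedhere
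\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Int-main}]
Proposition \ref{Pr:smooth} gives \eqref{It:smooth}$\Rightarrow$\eqref{It:descent}, and \eqref{It:descent}$\Rightarrow$\eqref{It:faithful} is immediate. If $X$ is not smooth, it has a singular closed point $P$, to which Theorem \ref{Th:singular} applies. Extend $N$ by zero to a coherent sheaf on $X$. The crystal $\phi^*N$ is of finite presentation and vanishes over $X\setminus\{P\}$. So the section $s$ extends to a non-zero homomorphism $\OOO\to\phi^*N$ in $\Crys(X)$. Its pullback under the faithfully flat morphism of finite type
\[
Y\sqcup(X\setminus\{P\})\to X
\]
is zero, so \eqref{It:faithful} fails.
\end{proof}

\begin{Remark}
\label{Rk:node}
The hypothesis on the dimension is used only in Lemma \ref{Le:arcs}. The conclusion of that lemma also holds at the origin of $R=k[b_0,c_0]/(b_0c_0)$: take for $\rho_i$ the two branches, and for $\psi_i$ the composition of an isomorphism $M\cong R$ with $\rho_i$. Thus flat descent for crystals fails over this nodal curve as well.
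\end{Remark}

\end{document}
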